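\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sdot}{S_{\bullet}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\esd}{esd}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title{The $2$-Segal envelope of the Waldhausen construction}
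\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal $2$-Segal space receiving a map from the $\sdot$-construction of a pointed $\infty$-category with finite colimits is the $\sdot$-construction of its prestable hull. Imposing the $2$-Segal condition therefore has exactly the effect of passing from unstable to stable homotopy theory.
\end{abstract}

\maketitle

\section{Introduction}

The $\sdot$-construction assigns to a category with cofibrations a simplicial space whose $n$-simplices are objects with an $n$-step filtration. Waldhausen introduced it in order to extend algebraic $K$-theory from exact categories to homotopy theories that are not additive, above all to that of retractive spaces \cite{Wal}. Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock, and Tonks \cite{GKT} found that for exact categories it is a $2$-Segal space, which is the reason Hall algebras are associative. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer proved that the $2$-Segal condition is equivalent to the Segal condition on the edgewise subdivision \cite{BOORS}, so that it is also the reason Quillen's $Q$-construction exists.

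The same authors showed that the condition fails for retractive spaces. Carawan later proved that half of the $2$-Segal maps are equivalences for every category with cofibrations, while the others need not be \cite{Car}. Other work describes inputs for which all the conditions hold \cite{BOORS2, BSZ}. Here we determine what the missing conditions mean for a homotopy theory that does not satisfy them.

Every simplicial space has a \emph{$2$-Segal envelope}, the initial $2$-Segal space to which it maps. The envelope is built by attaching cells infinitely often, and this construction says almost nothing about its homotopy type. Our main result, Theorem~\ref{main}, computes it for the $\sdot$-construction.

\begin{thm*}
Let $\cC$ be a small pointed $\infty$-category with finite colimits, and let $\cC^{\pst}$ be the closure under extensions of the image of $\cC$ in its Spanier--Whitehead category. Then $\sdot\cC\to\sdot\cC^{\pst}$ is a $2$-Segal envelope.
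\end{thm*}

For example, the envelope of the $\sdot$-construction of finite pointed spaces is the $\sdot$-construction of finite connective spectra. Thus gluing triangles into polygons produces all stable maps, with all their higher homotopies, and produces nothing else. It also follows that $\sdot\cC$ is $2$-Segal exactly when $\cC$ is prestable in the sense of Lurie \cite[Appendix C]{SAG}.

The closest earlier result is Waldhausen's theorem that stabilization does not change $K$-theory \cite[\S 1.6]{Wal}. It concerns the geometric realization of $\sdot\cC$, that is, maps to constant simplicial spaces. Our theorem replaces constant simplicial spaces by arbitrary $2$-Segal spaces, and shows that this class of targets recovers the whole $\infty$-category $\cC^{\pst}$.

The proof does not follow the cell attachments. Instead we show that sums and the rotation of cofiber sequences pass from $\sdot\cC$ to its envelope. An argument of Eckmann--Hilton type then shows that desuspensions in the envelope are unique whenever they exist.

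Section~\ref{sec:statement} contains the definitions and the precise statement, and Section~\ref{sec:proof} the proof. In Section~\ref{sec:examples} we treat retractive spaces and several other examples.

\section{The main theorem}\label{sec:statement}

We work with $\infty$-categories as in \cite{HTT}, so all limits and colimits are homotopy invariant. For a simplicial space $Y$ and a nonempty finite totally ordered set $I$, we write $Y_I$ for the space of $I$-simplices. We call $Y$ \emph{reduced} if $Y_0$ is contractible, and in that case we denote the degenerate edge by $0\in Y_1$. A map of spaces is a \emph{monomorphism} if its fibers are empty or contractible, that is, if it is the inclusion of a union of components.

\begin{defn}
A simplicial space $Y$ is \emph{$2$-Segal} if for all $n\geq 3$ and $0\leq i<j\leq n$ the map
\begin{equation}\label{eq:2segal}
Y_n\longrightarrow Y_{\{0,\dots,i,j,\dots,n\}}\times_{Y_{\{i,j\}}}Y_{\{i,\dots,j\}}
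\end{equation}
is an equivalence.
\end{defn}

We think of \eqref{eq:2segal} as cutting the polygon with vertices $0,\dots,n$ along the diagonal $\{i,j\}$. The \emph{d\'ecalages} and the \emph{edgewise subdivision} of $Y$ are given by
\[
(\Dec_\bot Y)_n=Y_{[0]\star[n]},\qquad (\Dec_\top Y)_n=Y_{[n]\star[0]},\qquad (\esd Y)_n=Y_{[n]^{\mathrm{op}}\star[n]}.
\]
We use the following known results.

\begin{thm}\label{known}
Let $Y$ be a simplicial space.
\begin{enumerate}
\item \textup{(Edgewise subdivision criterion \cite{BOORS}.)} The space $Y$ is $2$-Segal if and only if $\esd Y$ is Segal.
\item \textup{(Path space criterion \cite[Theorem 6.3.2]{DK}.)} The space $Y$ is $2$-Segal if and only if $\Dec_\bot Y$ and $\Dec_\top Y$ are Segal.
\item \textup{(Unitality \cite{FGKPW}.)} If $Y$ is reduced and $2$-Segal, then $s_0$ and $s_1$ identify $Y_1$ with the fibers over $0$ of $d_2\colon Y_2\to Y_1$ and $d_0\colon Y_2\to Y_1$, respectively.
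\end{enumerate}
\end{thm}

The $2$-Segal spaces are the local objects for a set of maps. They are closed under limits and filtered colimits in simplicial spaces, and their inclusion has a left adjoint $L$ \cite[\S 5.5.4]{HTT}.

\begin{defn}
The unit $X\to LX$ is the \emph{$2$-Segal envelope} of $X$. It is characterized by the facts that $LX$ is $2$-Segal and that $\Map(LX,Y)\to\Map(X,Y)$ is an equivalence for every $2$-Segal space $Y$.
\end{defn}

Constant and $0$-coskeletal simplicial spaces are $2$-Segal. Mapping into them shows that $|X|\simeq|LX|$ and $X_0\simeq(LX)_0$.

Let $\cC$ be a small pointed $\infty$-category with finite colimits. A functor between two such is \emph{exact} if it preserves finite colimits. Write $\Ar[n]$ for the poset of pairs $i\leq j$ in $[n]$.

\begin{defn}
The space $S_n\cC$ consists of the functors $A\colon\Ar[n]\to\cC$ such that each $A_{ii}$ is a zero object and each square
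\[
\begin{tikzcd}[sep=small]
A_{ij}\arrow[r]\arrow[d] & A_{ik}\arrow[d]\\
A_{jj}\arrow[r] & A_{jk}
\end{tikzcd}
\]
is a pushout. These spaces form a reduced simplicial space $\sdot\cC$.
\end{defn}

An element of $S_n\cC$ is determined by its top row $A_{01}\to\dots\to A_{0n}$, so $\Dec_\bot\sdot\cC$ is the complete Segal space of $\cC$. In particular $\sdot$ preserves finite products and filtered colimits, and $\cC$ can be recovered from $\sdot\cC$. For a Waldhausen category with functorial factorizations and strongly saturated weak equivalences, Waldhausen's $w\sdot$ agrees with $\sdot$ of the localization; see \cite[\S 7]{BGT}.

\begin{ex}\label{ex:stable}
If $\cT$ is stable, an element of $S_n\cT$ is also determined by its last column. So $\Dec_\top\sdot\cT$ is again the complete Segal space of $\cT$, and $\sdot\cT$ is $2$-Segal.

Let $\cD\subset\cT$ be a full subcategory that contains $0$ and is closed under suspension and extensions. It is then closed under finite colimits, and $\sdot\cD\subset\sdot\cT$ consists of the simplices whose edges $A_{i,i+1}$ all lie in $\cD$. When a polygon is cut along a diagonal, each of these edges belongs to one of the two pieces. Hence $\sdot\cD$ is $2$-Segal as well.
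\end{ex}

The \emph{Spanier--Whitehead category} of $\cC$ is the colimit
\[
\SW(\cC)=\operatorname{colim}\bigl(\cC\xrightarrow{\Sigma}\cC\xrightarrow{\Sigma}\cC\xrightarrow{\Sigma}\cdots\bigr).
\]
It is stable, and the first structure map $\Sigma^\infty\colon\cC\to\SW(\cC)$ is exact. One calls $\cC$ \emph{prestable} if $\Sigma^\infty$ is fully faithful and its essential image is closed under extensions \cite[\S\S C.1.1--C.1.2]{SAG}.

\begin{defn}
The \emph{prestable hull} $\cC^{\pst}$ is the smallest full subcategory of $\SW(\cC)$ that contains the essential image of $\Sigma^\infty$ and is closed under extensions.
\end{defn}

The hull is closed under suspension, so Example~\ref{ex:stable} applies to it.

\begin{thm}\label{main}
Let $\cC$ be a small pointed $\infty$-category with finite colimits. Then $\Sigma^\infty$ induces an equivalence
\[
L\sdot\cC\xrightarrow{\ \simeq\ }\sdot\cC^{\pst}.
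\]
\end{thm}

\begin{cor}\label{criterion}
The following are equivalent: $\sdot\cC$ is $2$-Segal; $\esd(\sdot\cC)$ is Segal; $\cC$ is prestable.
\end{cor}

\begin{proof}
The first two conditions are equivalent by Theorem~\ref{known}(1). By Theorem~\ref{main}, the first holds if and only if $\sdot\cC\to\sdot\cC^{\pst}$ is an equivalence. Applying $\Dec_\bot$, this happens if and only if $\cC\to\cC^{\pst}$ is an equivalence.
\end{proof}

The map in Theorem~\ref{main} exists by Example~\ref{ex:stable}. The main difficulty is to show that it is a monomorphism, since this says that the freely attached cells create no new homotopy groups beyond the stable ones.

\section{Proof of the main theorem}\label{sec:proof}

We begin with two operations that preserve $2$-Segal spaces. They allow us to extend structure from $\sdot\cC$ to its envelope by the universal property alone. For the first, compare \cite[Theorem 7.1]{Rezk}, which is the statement for Segal spaces, and \cite{Fel}, which develops the $2$-Segal theory in simplicial sets.

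\begin{lem}\label{products}
If $Y$ is $2$-Segal, then so is the internal hom $Y^K$ for every simplicial space $K$. Consequently $L$ preserves finite products.
\end{lem}

\begin{proof}
By passing to limits we may assume that $K=\Delta[m]$ with $m\geq1$. By the path space criterion and the symmetry that reverses orders, it suffices to show that $\Dec_\bot(Y^{\Delta[m]})$ is Segal. Put $H=\Dec_\bot Y$.

Removing the least element from $([0]\star[n])\times[m]$ leaves a poset $P_n$ with a greatest element. The nerve $NP_n$ is the colimit of its simplices over a weakly contractible category, and $\Delta[0]\star(-)$ preserves such colimits. Therefore
\[
\Dec_\bot(Y^{\Delta[m]})_n=\Map(\Delta[0]\star NP_n,Y)\simeq\Map(NP_n,H).
\]
Every chain in $P_n$ lies in $([0]\star[n])\times\{1,\dots,m\}$ or in $[n]\times[m]$, and these two posets meet in $[n]\times\{1,\dots,m\}$. This decomposition is natural in $[n]$, so
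\[
\Dec_\bot(Y^{\Delta[m]})\simeq\Dec_\bot(H^{\Delta[m-1]})\times_{H^{\Delta[m-1]}}H^{\Delta[m]}.
\]
Segal spaces are closed under exponentials \cite[Theorem 7.1]{Rezk}, d\'ecalage, and pullbacks, so the right side is Segal.

For the last claim, let $Y$ be $2$-Segal. Then
\[
\Map(LX\times LX',Y)\simeq\Map(X,Y^{LX'})\simeq\Map(LX',Y^X)\simeq\Map(X\times X',Y).\qedhere
\]
\end{proof}

Call two distinct elements of a finite totally ordered set $I$ \emph{separated} if they are not joined by a side of the polygon with vertex set $I$. The following reformulation is standard; see \cite{Walde} for a version in all dimensions.

\begin{lem}\label{squares}
A simplicial space $Y$ is $2$-Segal if and only if
\[
Y_I\longrightarrow Y_{I\setminus a}\times_{Y_{I\setminus\{a,b\}}}Y_{I\setminus b}
\]
is an equivalence for all $I$ and all separated $a,b\in I$.
\end{lem}

\begin{proof}
Suppose that $Y$ is $2$-Segal, and let $E$ consist of the two neighbors of $a$ in the polygon. Cutting along $E$ exhibits both $Y_I\to Y_{I\setminus a}$ and $Y_{I\setminus b}\to Y_{I\setminus\{a,b\}}$ as base changes of $Y_{E\cup a}\to Y_E$, and the claim follows by cancellation. Conversely, the square underlying \eqref{eq:2segal} is pasted from squares in which one vertex is removed on each side of the diagonal, and two such vertices are separated.
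\end{proof}

We turn to the second operation. Write
\[
[n]\star[n]=\{0<\dots<n<0'<\dots<n'\}.
\]
For $i\in[n]$, the \emph{window} $w_i$ is the interval from $i$ to $i'$. The \emph{band} $B[n]$ is the union, inside the simplex on $[n]\star[n]$, of the faces spanned by the windows. Thus a set of vertices spans a face of the band exactly when it contains no pair $i,j'$ with $i<j$. The bands form a cosimplicial object, and for a simplicial space $Y$ we put
\[
(WY)_n=\Map(B[n],Y).
\]
Restriction to the first and second copies of $[n]$ gives maps $p,q\colon WY\to Y$. Note that $(WY)_0=Y_1$.

\begin{lem}\label{band}
If $Y$ is $2$-Segal, then so is $WY$.
\end{lem}

\begin{proof}
The band is the iterated pushout of the simplices on the windows along the simplices on the overlaps $w_i\cap w_{i+1}$. For nonempty $J\subset[n]$, the band of $J$ is the full subcomplex of $B[n]$ on the vertices $J\star J$. Hence, naturally in $J$, the space $(WY)_J$ is the limit of the zigzag of spaces $Y_{w\cap(J\star J)}$, where $w$ runs through the windows and overlaps of $[n]\star[n]$.

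Let $a,b\in[n]$ be separated. By Lemma~\ref{squares}, it suffices to show for each $w$ that removing the copies of $a$ and the copies of $b$ from $w$ gives a pullback square under $Y$. An overlap contains one copy of each element of $[n]$, in the same cyclic order. The window $w_i$ has the same description, except that $i$ occurs twice, in adjacent positions. So each copy of $a$ is separated from each copy of $b$, and this remains true after one of two copies of a vertex is removed. The square in question is therefore a square as in Lemma~\ref{squares}, or is pasted from two of them.
\end{proof}

The band encodes the familiar rotation of cofiber sequences, which in the stable case is the paracyclic structure on the $\sdot$-construction \cite{Rot}. For $n=2$, the next lemma completes an element of $S_2\cC$ to the diagram
\begin{equation}\label{pic:band}
\begin{tikzcd}[sep=small]
0\arrow[r] & A_{01}\arrow[r]\arrow[d] & A_{02}\arrow[r]\arrow[d] & 0\arrow[d] & & \\
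& 0\arrow[r] & A_{12}\arrow[r]\arrow[d] & \Sigma A_{01}\arrow[r]\arrow[d] & 0\arrow[d] & \\
& & 0\arrow[r] & \Sigma A_{02}\arrow[r]\arrow[d] & \Sigma A_{12}\arrow[r]\arrow[d] & 0\arrow[d]\\
& & & 0\arrow[r] & \Sigma^2A_{01}\arrow[r]\arrow[d] & \Sigma^2A_{02}\arrow[d]\\
& & & & 0\arrow[r] & \Sigma^2A_{12}\arrow[d]\\
& & & & & 0.
\end{tikzcd}
\end{equation}

\begin{lem}\label{rotation}
There is a simplicial map $h\colon\sdot\cC\to W\sdot\cC$ such that $ph\simeq\id$, such that $qh\simeq\sdot(\Sigma^2)$, and such that $h$ sends the unique vertex to $0\in S_1\cC$.
\end{lem}

\begin{proof}
Let $R_n\subset\Ar([n]\star[n])$ be the full subposet of pairs that lie in a common window. Let $M_n$ be the space of functors $A\colon R_n\to\cC$ such that, for every $i$, the object $A_{ii'}$ is zero and the restriction of $A$ to $\Ar(w_i)$ lies in $S_{n+1}\cC$. These spaces form a simplicial space $M$, and restriction to the simplices of the band gives a map $M\to W\sdot\cC$.

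We claim that $p\colon M_n\to S_n\cC$ is an equivalence. The poset $R_n$ is obtained from $\Ar[n]$ by adjoining the columns $0',\dots,n'$ in turn. Let $y=k'$, and let $y^-$ be its predecessor in $[n]\star[n]$. We adjoin first $(k,y)$, then the pairs $(x,y)$ with $k<x<y$, and finally $(y,y)$. In the first and last steps the new element is maximal, so right Kan extension means extension by a zero object. In the middle step the span
\[
(k,y)\longleftarrow(k,y^-)\longrightarrow(x,y^-)
\]
is cofinal among the old elements below $(x,y)$, so left Kan extension means that $A_{xy}$ is the pushout over this span. By the pasting law for pushouts, these are exactly the new conditions imposed by the window $w_k$. The claim follows from \cite[Proposition 4.3.2.15]{HTT}.

Define $h$ using the inverse of $p\colon M\to\sdot\cC$. For $A\in M_n$ and $j\leq i$ we have pushout squares
\[
\begin{tikzcd}[sep=small]
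A_{ji}\arrow[r]\arrow[d] & A_{jj'}\arrow[d]\\
A_{ii}\arrow[r] & A_{ij'}
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}[sep=small]
A_{ij'}\arrow[r]\arrow[d] & A_{ii'}\arrow[d]\\
A_{j'j'}\arrow[r] & A_{j'i'}
\end{tikzcd}
\]
whose upper right and lower left corners are zero. They are natural in $(j,i)\in\Ar[n]$ and in $[n]$, so they give an equivalence $q\simeq\sdot(\Sigma^2)\circ p$ of simplicial maps on $M$.
\end{proof}

For the rest of the section, put $Z=L\sdot\cC$ and $\cT=\SW(\cC)$. The simplicial space $Z$ is reduced. Let
\[
\phi\colon Z\longrightarrow\sdot\cT
\]
be the map induced by $\Sigma^\infty$, and let $\Sigma_Z\colon Z\to Z$ be the map induced by $\Sigma$. The envelope carries the following structure.

\begin{enumerate}
\item[(A)] \emph{Stabilization.} The simplicial space $\sdot\cT$ is the levelwise colimit of the sequence $Z\to Z\to\cdots$ in which every map is $\Sigma_Z^2$, and $\phi$ is the first structure map. Indeed, $L$ and $\sdot$ commute with filtered colimits, and $\sdot\cT$ is $2$-Segal.
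\item[(B)] \emph{Sums.} By Lemma~\ref{products}, the coproduct functor $\cC\times\cC\to\cC$ induces a map $\oplus\colon Z\times Z\to Z$. Up to homotopy it has a two-sided unit, and $\phi$ carries it to the direct sum of $\cT$.
\item[(C)] \emph{Bands.} By Lemma~\ref{band}, the map of Lemma~\ref{rotation} extends to a map $h\colon Z\to WZ$ with $ph\simeq\id$ and $qh\simeq\Sigma_Z^2$. Since $h$ sends the unique vertex to $0$, each edge $\{i,i'\}$ of $h(z)$ is $0$, naturally in $z$.
\end{enumerate}

For a reduced $2$-Segal space $Y$ and $n\geq1$, let $Y^0_{n+1}$ be the fiber over $0$ of the long edge map $Y_{n+1}\to Y_{\{0,n+1\}}$. Say that $Y$ \emph{has cones} if $d_2\colon Y^0_2\to Y_1$ is an equivalence. In that case we define
\[
\sigma=d_0\circ d_2^{-1}\colon Y_1\longrightarrow Y_1 .
\]
Cutting along $\{0,n\}$ shows that $d_{n+1}\colon Y^0_{n+1}\to Y_n$ is a base change of $d_2\colon Y_2^0\to Y_1$, hence an equivalence. So we may also define $\tau=d_0\circ d_{n+1}^{-1}\colon Y_n\to Y_n$. Cutting instead along $\{1,n+1\}$ shows that
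\begin{equation}\label{eq:tau}
\begin{tikzcd}
Y_n\arrow[r,"\tau"]\arrow[d,"{\{0,1\}}"'] & Y_n\arrow[d,"{\{0,n\}}"]\\
Y_1\arrow[r,"\sigma"] & Y_1
\end{tikzcd}
\end{equation}
is a pullback. A simplicial map between reduced $2$-Segal spaces with cones commutes with $\sigma$ and $\tau$. The simplicial space $\sdot\cT$ has cones, with $\sigma=\Sigma$, and therefore $\tau$ is an equivalence on it.

\begin{lem}\label{cones}
The envelope $Z$ has cones, and $\Sigma_Z^2\simeq\tau^{n+1}$ on $Z_n$ for $n\geq1$. In particular $\Sigma_Z^2\simeq\sigma^2$ on $Z_1$.
\end{lem}

\begin{proof}
Consider the Segal space $H=\Dec_\bot Z$. Its mapping space $H(A,B)$ is the fiber of $(d_2,d_1)\colon Z_2\to Z_1\times Z_1$ over $(A,B)$, so we must show that $H(A,0)$ is contractible for all $A$.

Restrict the map $h$ of (C) to the window $w_0$. In simplicial degree $1$ this gives a morphism $\eta_A\in H(A,0)$ for each $A$. In degree $2$ it gives a homotopy $\eta_B\circ f\simeq\eta_A$, naturally in $f\in H(A,B)$. By unitality $H(0,0)$ is contractible, so $\eta_0$ is an identity. Taking $B=0$, we find that the identity map of $H(A,0)$ is homotopic to the constant map at $\eta_A$.

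For $z\in Z_n$, the restrictions of $h(z)$ to the $n+1$ windows lie in $Z^0_{n+1}$. The face $d_{n+1}$ of the first is $z$, the face $d_0$ of each is the face $d_{n+1}$ of the next, and the face $d_0$ of the last is $qh(z)$. This is the required homotopy.
\end{proof}

At this point $\sigma$ and $\Sigma_Z$ are two candidates for a suspension on $Z_1$, and we know only that their squares agree. We compare them inside the other d\'ecalage $V=\Dec_\top Z$. A triangle $t\in Z_2$ is a morphism of $V$ from $d_1t$ to $d_0t$, and $\phi$ induces a map from $V$ to $\Dec_\top\sdot\cT\simeq\cT$.

\begin{lem}\label{vertical}
The Segal space $V$ is complete, so it is an $\infty$-category whose space of objects is $Z_1$. The object $0$ is terminal in $V$, the functor $\phi\colon V\to\cT$ is conservative, and the fiber of $\sigma\colon Z_1\to Z_1$ over $Q$ is the mapping space $V(0,Q)$.
\end{lem}

\begin{proof}
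The last claim holds by the definition of $\sigma$. By unitality $V(Q,0)$ is contractible for all $Q$. In particular the fiber of $\sigma$ over $0$ is contractible, and hence so are the fibers of all powers of $\sigma$ over $0$. By (A) and Lemma~\ref{cones}, the fiber of $\phi\colon Z_1\to S_1\cT$ over $0$ is a filtered colimit of such fibers, so it is contractible too. The zero objects form a contractible component of $S_1\cT$. Thus the objects $A\in Z_1$ with $\phi A\simeq0$ form a contractible component of $Z_1$.

A morphism $t$ of $V$ is sent to an equivalence in $\cT$ if and only if $\phi(d_2t)\simeq0$. By unitality and the previous paragraph, $s_0$ identifies $Z_1$ with the space of these morphisms. They include all invertible morphisms of $V$. Completeness and conservativity both follow.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{mono}
The map $\sigma\colon Z_1\to Z_1$ is a monomorphism.
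\end{lem}

\begin{proof}
Let $G\subset Z_1$ be the union of the components that meet the image of $\Sigma_Z$. Since $\Sigma_Z$ commutes with $\sigma$, we have $\sigma(G)\subset G$.

\emph{Step 1: a multiplication on each $Q\in G$.} The $\infty$-category $\cC$ is tensored over finite pointed spaces. Let $\theta$ be the pointed self-equivalence of $S^1\vee S^1$ given on generators of the fundamental group by $x\mapsto x$ and $y\mapsto xy$. It defines an automorphism of the exact functor $\Sigma\vee\Sigma\colon\cC\to\cC$, and hence a self-homotopy of $\Sigma_Z\oplus\Sigma_Z\colon Z\to Z$. For $Q=\Sigma_ZA$ we obtain an automorphism $\theta_A$ of $Q\oplus Q$ in $V$. Since $L\sdot$ is a functor and $\Sigma^\infty$ commutes with the tensoring, $\phi(\theta_A)$ is the automorphism $\theta\wedge\phi A$ in $\cT$.

By (B), the operation $\oplus$ is a functor $V\times V\to V$ with two-sided unit $0$. Using the unique morphism $Q\to0$, define
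\[
m\colon Q\oplus Q\xrightarrow{\ \theta_A\ }Q\oplus Q\longrightarrow Q\oplus0\simeq Q .
\]
The composite of $\theta$ with the collapse of the second circle has degree $1$ on both circles. So both components of $\phi(m)\colon\phi Q\oplus\phi Q\to\phi Q$ are equivalences.

\emph{Step 2: the interchange argument.} Let $Q\in G$, put $F=V(0,Q)$, and suppose that $F$ has a point $v$. For $u\in F$, define endomorphisms of $Q$ by
\[
e'(u)=m\circ(\id_Q\oplus u),\qquad e''(u)=m\circ(u\oplus\id_Q),
\]
where we suppress the unit equivalences. Their images in $\cT$ are equivalences by Step 1, so they are automorphisms of $Q$ by Lemma~\ref{vertical}. The two unit equivalences $0\simeq0\oplus0$ agree because $0$ is terminal. Functoriality of $\oplus$ therefore gives homotopies
\[
e'(v)\circ u\;\simeq\;m\circ(u\oplus v)\;\simeq\;e''(u)\circ v,
\]
naturally in $u\in F$. Define $g\colon F\to\Aut(Q)$ by $g(u)=e'(v)^{-1}\circ e''(u)$. This map has two properties.
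\begin{enumerate}
\item[(a)] The identity of $F$ is homotopic to $u\mapsto g(u)\circ v$.
\item[(b)] The composite $\phi g\colon F\to\Aut(\phi Q)$ is homotopic to a constant map.
\end{enumerate}
Property (a) restates the homotopies above. Property (b) holds because $\phi g$ factors through the contractible space $\Map_{\cT}(0,\phi Q)$.

\emph{Step 3: injectivity on homotopy groups.} Let $B\in Z_1$ satisfy $\sigma B\in G$, and apply Step 2 to $Q=\sigma B$. By Lemma~\ref{vertical} there is a fiber sequence
\[
\Aut(Q)\longrightarrow F\longrightarrow Z_1\xrightarrow{\ \sigma\ }Z_1,
\]
whose first map is composition with $v$. By (a) this first map has a section up to homotopy, so $F\to Z_1$ is homotopic to a constant map. Hence $\sigma$ is injective on $\pi_k(Z_1,B)$ for all $k\geq1$.

If $Q\in G$, this applies to $B=\sigma^jQ$ for every $j\geq0$. By (A) and Lemma~\ref{cones}, the map $\phi$ is then injective on $\pi_k(Z_1,Q)$ for all $k\geq 1$. In other words, $\Aut(Q)\to\Aut(\phi Q)$ is injective on components and on all homotopy groups.

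\emph{Step 4: the fibers over $G$.} Return to the situation of Step 2. By (b) and Step 3, the map $g$ is constant on components and trivial on all homotopy groups. By (a), the same is true of the identity of $F$. So $F$ is contractible, and we have shown that every fiber of $\sigma$ over $G$ is empty or contractible.

\emph{Step 5: the image of $\sigma$ lies in $G$.} Let $A\in Z_1$. The objects $\sigma A$ and $\Sigma_ZA$ both have image $\Sigma\phi A$ in $\cT$. By (A) and Lemma~\ref{cones},
\[
\sigma^j(\sigma A)\simeq\sigma^j(\Sigma_ZA)
\]
for some $j\geq0$. The right side lies in $G$. If $j\geq1$, the fiber of $\sigma$ over it is connected by Step 4, so the same equivalence holds with $j-1$ in place of $j$. Hence $\sigma A\simeq\Sigma_ZA$ lies in $G$. Together with Step 4, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{mono} and the pullback \eqref{eq:tau}, the map $\tau\colon Z_n\to Z_n$ is a monomorphism for all $n\geq1$. By Lemma~\ref{cones} so is $\Sigma_Z^2$, and by (A) so is $\phi$. We may therefore regard $Z_n$ as a union of components of $S_n\cT$. The map $\phi$ factors through the $2$-Segal space $\sdot\cC^{\pst}$, so $Z\subset\sdot\cC^{\pst}$.

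Let $\cD\subset\cT$ be the full subcategory on the objects of $Z_1$. It contains the image of $\cC$ and is closed under suspension. We claim that, for $A\in S_n\cT$ with $n\geq1$,
\begin{equation}\label{eq:membership}
A_{01},\ A_{12},\ \dots,\ A_{n-1,n},\ \Sigma A_{0n}\in\cD\quad\Longrightarrow\quad A\in Z_n .
\end{equation}
Compare the pullbacks \eqref{eq:tau} for $Z$ and for $\sdot\cT$. They show that a simplex of $\sdot\cT$ lies in $Z$ as soon as its first edge lies in $\cD$ and its image under $\tau$ lies in $Z$. The first edges of $A,\tau A,\tau^2A,\dots$ are the objects listed in \eqref{eq:membership}, followed by their even suspensions, as illustrated in \eqref{pic:band}. So they all lie in $\cD$. For large $k$ the simplex $\tau^{k(n+1)}A\simeq\Sigma^{2k}A$ comes from $S_n\cC$, and hence lies in $Z_n$. Descending induction on the power of $\tau$ proves \eqref{eq:membership}.

Next let $B'\to B\to B''$ be a cofiber sequence in $\cT$ with $B',B''\in\cD$. For large $j$ we have $\Sigma^jB\in\cD$. If $\Sigma^{j+1}B\in\cD$ for some $j\geq0$, then \eqref{eq:membership} applies to the $j$-fold suspension of the cofiber sequence and gives $\Sigma^jB\in\cD$. Hence $B\in\cD$. So $\cD$ is closed under extensions and contains $\cC^{\pst}$. A final application of \eqref{eq:membership} gives $\sdot\cC^{\pst}\subset Z$.
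\end{proof}

\begin{rmk}
No completeness condition was imposed on the envelope: completeness is a consequence, proved in Lemma~\ref{vertical}. The argument also makes no use of the additivity theorem. Since $L$ does not change geometric realizations, it gives an independent proof that $K(\cC)\simeq K(\cC^{\pst})$.
\end{rmk}

\section{Further examples}\label{sec:examples}

We first identify the envelope in two unstable homotopy theories, and then record two variants of the theorem. The last example shows that the theorem does not extend to arbitrary classes of cofibrations.

\begin{ex}\label{ex:retractive}
Let $B$ be a connected pointed space, and let $\cC$ be the $\infty$-category of finite retractive spaces over $B$. Then $\SW(\cC)$ is the $\infty$-category of finite modules over the spherical group ring $\mathbb{S}[\Omega B]$, and $\cC^{\pst}$ consists of the modules built from finitely many cells of nonnegative dimension. By Theorem~\ref{main}, the $\sdot$-construction of these modules is the envelope of Waldhausen's $w\sdot R_f(B)$. Its edgewise subdivision is the $Q$-construction of $\cC^{\pst}$ \cite{Bar}, and the loop space of its realization is $A(B)$.

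The endomorphism space of $B\sqcup *$ is $(\Omega B)_+$ in $\cC$ and $\Omega^\infty\mathbb{S}[\Omega B]$ in $\cC^{\pst}$. So $\cC$ is never prestable, and Corollary~\ref{criterion} recovers the failure of the $2$-Segal condition found in \cite{BOORS}.

For $B=*$, the hull is the $\infty$-category of finite connective spectra. The counterexample in \cite{BOORS} uses a noncontractible complex with contractible suspension, and the envelope identifies this complex with a point. It also adds a great deal. The homotopy groups of the fiber of
\[
(d_2,d_1)\colon(L\sdot\cC)_2\longrightarrow(L\sdot\cC)_1\times(L\sdot\cC)_1
\]
over $(S^0,S^0)$ are the stable homotopy groups of spheres, whereas the corresponding fiber in $\sdot\cC$ has two points. New objects appear as well. One is the cone of the stable Hopf map $\mathbb{S}^1\to\mathbb{S}^0$, which is not a suspension spectrum because $\mathrm{Sq}^2$ acts nontrivially on its cohomology in degree $0$. Since the Segal envelope of a simplicial space has the same vertices, $\esd(L\sdot\cC)$ is not the Segal envelope of $\esd(\sdot\cC)$. Thus Theorem~\ref{main} cannot be obtained by imposing the Segal condition on the edgewise subdivision.
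\end{ex}

\begin{ex}
Let $k$ be a field, and let $\cC$ be the $\infty$-category of augmented $\mathbb{E}_\infty$-algebras over $k$ that are built by finite colimits from the free algebra on a generator of degree $0$. The stabilization of augmented algebras is the $\infty$-category of $k$-modules, and $\Sigma^\infty$ sends $R$ to the fiber $k\otimes_R\mathbb{L}_{R/k}$ of its cotangent complex \cite[\S 7.3.4]{HA}. Hence $\cC^{\pst}$ is the $\infty$-category of connective perfect complexes over $k$. Theorem~\ref{main} says that every map from $\sdot\cC$ to a $2$-Segal space factors uniquely through the cotangent complex.
\end{ex}

\begin{ex}
Theorem~\ref{main} completes the computation of the $d$-Segal envelopes of $\sdot\cC$ for all $d\geq1$. Since $\Dec_\bot\sdot\cC$ is Segal, $\sdot\cC$ is already $d$-Segal for every $d\geq3$ \cite[\S 2]{Pog}. Its Segal envelope is reduced, so it is the nerve of an $\mathbb{E}_1$-monoid. The components of this monoid are generated by the objects of $\cC$, and the cofiber sequences $A\to0\to\Sigma A$ show that they form a group. So the monoid is $\Omega|\sdot\cC|=K(\cC)$. The envelopes for $d\geq3$, for $d=2$, and for $d=1$ therefore form the tower
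\[
\sdot\cC\longrightarrow\sdot\cC^{\pst}\longrightarrow N_\bullet K(\cC).
\]
\end{ex}

\begin{ex}
The theorem remains true when noninvertible morphisms are retained. We have $\SW(\Fun([k],\cC))\simeq\Fun([k],\cT)$. Every diagram $[k]\to\cC^{\pst}$ is an iterated extension of diagrams concentrated at one vertex, and each of these is an iterated extension of diagrams coming from $\cC$. Hence
\[
\Fun([k],\cC)^{\pst}\simeq\Fun([k],\cC^{\pst}).
\]
Now let $\cY$ be a $2$-Segal object in $\infty$-categories, and regard $\sdot\cC$ as a simplicial $\infty$-category. The space of maps from $\sdot\cC$ to $\cY$ is the end, over $[k]$ and $[l]$, of the spaces of maps from $\sdot\Fun([k],\cC)$ to the $2$-Segal space $\Map([l],\cY_\bullet)$. By Theorem~\ref{main}, none of these spaces changes when $\cC$ is replaced by $\cC^{\pst}$. So $\sdot\cC^{\pst}$ is also the $2$-Segal envelope of $\sdot\cC$ among simplicial $\infty$-categories.
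\end{ex}

Our hypothesis amounts to requiring that every map be a cofibration up to equivalence. Some such hypothesis is needed, and we do not have a description of the envelope for a general category with cofibrations.

\begin{ex}
Consider finite pointed sets, with the injections as cofibrations and the bijections as weak equivalences. Their $\sdot$-construction is $2$-Segal \cite[\S 2.4]{DK}, so it is its own envelope. It is not the $\sdot$-construction of a prestable $\infty$-category, because its d\'ecalage $\Dec_\bot$ is the category of finite pointed sets and injections, which has no terminal object. Here the map from a nontrivial pointed set to a point is not a cofibration, so the map $h$ of Lemma~\ref{rotation} does not exist, and no stabilization takes place.
\end{ex}

\end{document}
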